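\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{3mm}}\item {\it Proof.} }{\hfill$\lozenge$\end{list}}

\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Zz}{\mathbb{Z}}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\scol}{scol}
\newcommand{\rbw}{\bw^{\downarrow}}

\title{As Sparse as Planar Graphs: \\ Expansion, Separators, and Expressions for Reduced Bandwidth}
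\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph has reduced bandwidth at most $k$ if it has a contraction sequence whose red graphs all have bandwidth at most $k$.
Bonnet, Kwon, and Wood [JCTB '26] proved that this parameter is bounded on proper minor-closed classes, and asked whether every weakly sparse class on which it is bounded has linear expansion.
We show that the answer is positive: in a $K_{t,t}$-subgraph-free graph of reduced bandwidth $k$, depth-$r$ minors have density $O(ktr)$.
Only polynomial expansion was known [BCDGK '26].

We then prove a separator theorem that does not follow from linear expansion.
These graphs have treewidth $O(\sqrt{ktn})$, which is optimal in all three parameters.
With no sparsity assumption, the linear clique-width is $O(\sqrt{kn})$, which is also optimal.
The same argument gives near-optimal bounds for reduced cutwidth, and the optimal bound $O(n/\log n)$ when the red graphs have bounded degree and exclude a minor.

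Finally, in response to another question of Bonnet, Kwon, and Wood, we tie reduced bandwidth to a variant of clique-width in which labels are integers and adjacent vertices must have close labels.
\end{abstract}

\section{Introduction}

A contraction sequence\footnote{The notions used in the introduction are defined in Section~\ref{sec:prelim}.} merges the vertices of a graph into larger and larger parts.
At each step, a \emph{red graph} records the pairs of parts that are neither complete nor anti-complete to each other.
Requiring that a parameter $p$ stays small on all the red graphs defines the \emph{reduced parameter} $p^\downarrow$~\cite{BKW,tww6}.
When $p$ is the maximum degree, this is twin-width~\cite{tww1}.
When $p$ is the size of a largest component, $p^\downarrow$ is tied\footnote{Two parameters are \emph{tied} if each is bounded by a function of the other.} to clique-width~\cite{tww6}.

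\emph{Reduced bandwidth}, denoted by $\rbw$, lies between these two.
Bonnet, Kwon, and Wood~\cite{BKW} introduced it and proved that it is bounded on every proper minor-closed class, and on every class of bounded row treewidth.
They also proved that it is unbounded on weakly sparse\footnote{A class is \emph{weakly sparse} if, for some $t$, none of its graphs has a $K_{t,t}$ subgraph.} classes of expanders, although there are cubic expanders of bounded twin-width~\cite{tww2}.
Graphs of bounded row treewidth, and planar graphs in particular, have \emph{linear expansion}: the maximum density $\nabla_r$ of their depth-$r$ minors is $O(r)$.
This leads to the following problem~\cite[Section~8]{BKW}.
\begin{quote}
Does every monotone weakly sparse class of bounded reduced bandwidth have linear expansion?
\end{quote}
Bounded twin-width alone gives a bound that is exponential in $r$~\cite{DGJOR}.
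Bonnet, Chang, Duron, Geniet, and Kwon~\cite{BCDGK} recently obtained polynomial expansion, with no explicit degree, under the weaker assumption of bounded reduced cutwidth.

We answer the question positively, with no need for monotonicity.
The linear bound even holds for the strong coloring numbers $\scol_r$.

\begin{theorem}\label{thm:expansion}
Let $G$ be a $K_{t,t}$-free graph with $\rbw(G)\le k$. For every $r\ge 0$,
\[ \scol_r(G)\le (t-1)(2kr+3) \qquad\text{and}\qquad \nabla_r(G)\le (t-1)(8kr+2k+3). \]
\end{theorem}

The dependence on $k$ and $r$ is optimal.
The proof is short, and uses the ordering with which Dreier, Gajarsk\'y, Jiang, Ossona de Mendez, and Raymond~\cite{DGJOR} obtained their exponential bound.
Our observation is that the resulting count depends only on the sizes of balls in the red graphs.

Planar graphs, and more generally proper minor-closed classes, also have balanced separators of size $O(\sqrt n)$~\cite{LT,AST}.
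This is not a consequence of linear expansion, which allows for treewidth $\Omega(n^{2/3})$; see Proposition~\ref{prop:gap}.
For weakly sparse classes of bounded reduced bandwidth, the known bound was $O(n^\beta)$ for an unspecified $\beta<1$~\cite{BCDGK}.
The same paper proves the bound $O(n^{2/3+\varepsilon})$ for the more restrictive \emph{reduced component max-leaf}, together with a lower bound of $\Omega(\sqrt n)$.
We determine the right order.

\begin{theorem}\label{thm:separator}
Every $n$-vertex $K_{t,t}$-free graph $G$ with $\rbw(G)\le k$ has a balanced separator of size at most $6\sqrt{ktn}$, and treewidth at most $33\sqrt{ktn}$.
For all $k\ge3$ and $t\ge2$, infinitely many such graphs have treewidth $\Omega(\sqrt{ktn})$, where the hidden constant is absolute.
\end{theorem}

There is a counterpart for graphs that may be dense.

\begin{theorem}\label{thm:lcw}
Every $n$-vertex graph $G$ with $\rbw(G)\le k$ has linear clique-width at most $33\sqrt{kn}+2$.
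For every $k\ge3$, infinitely many such graphs have clique-width $\Omega(\sqrt{kn})$.
\end{theorem}

These bounds apply to classes of bounded reduced component max-leaf, which closes the gap above.
They also apply to graphs of twin-width~2, and to first-order transductions of proper minor-closed classes (Corollary~\ref{cor:classes}).

Both theorems come from one lemma.
It says that $G$ has a simple balanced cut whenever each red graph, taken on its own, can be broken into small clusters at low cost.
The clusterings of different red graphs do not have to be compatible.
This makes the lemma easy to apply to other reduced parameters.

\begin{theorem}\label{thm:others}
Fix positive integers $c$, $h$, $\Delta$, and $t\ge 2$, and let $G$ be an $n$-vertex $K_{t,t}$-free graph.
\begin{enumerate}
\item If $G$ has reduced cutwidth at most $c$, then $\nabla_r(G)=O(r^c)$ and $\tw(G)=O(n^{1-1/(c+1)})$.
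For $c\ge3$, these exponents cannot be lowered below $c-2$ and $1-1/(c-1)$, respectively.
\item If $G$ has a contraction sequence whose red graphs are $K_h$-minor-free and have maximum degree at most $\Delta$, then $\tw(G)=O(n/\log n)$.
This is optimal already for red forests of maximum degree~$4$.
\end{enumerate}
\end{theorem}

Subdivisions and 3-dimensional grids are the test cases proposed in~\cite{BKW} for the linear expansion problem.
It is known that subdividing each edge of an $m$-vertex graph at least $m$ times gives bounded reduced bandwidth~\cite{BKW}, and that 3-dimensional grids have unbounded reduced bandwidth~\cite{BCDGK}.
We obtain the order of magnitude in both cases.

\begin{theorem}\label{thm:examples}
For $\ell\ge1$, the $\ell$-subdivision of $K_m$ has reduced bandwidth $\Theta(1+m/\ell)$.
For every even $m\ge4$, so does the $\ell$-subdivision of some cubic graph on $m$ vertices.
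The $N\times N\times N$ grid has reduced bandwidth $\Theta(N)$.
\end{theorem}

Bonnet, Kwon, and Wood also ask whether some natural parameter is tied to reduced bandwidth~\cite[Section~8]{BKW}.
That question is informal, and we propose the following answer.
Build $G$ with the operations of clique-width, using integers as labels and allowing any simultaneous relabeling.
The number of labels is not limited, but at all times the labels of adjacent vertices must differ by at most $k$.
We call the least such $k\ge1$ the \emph{clique-span} of $G$, denoted by $\cs(G)$.

\begin{theorem}\label{thm:span}
Every graph $G$ satisfies $\cs(G)-1\le\rbw(G)\le 2\cs(G)^2+3\cs(G)$.
\end{theorem}

A related notion is the $\mathcal H$-clique-width of Hlin\v{e}n\'y and Jedelsk\'y~\cite{HJ}, with $\mathcal H$ the class of paths.
There, each vertex also has a position on a line, but this position never changes.

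Table~\ref{tab:summary} places our bounds between the two extremes that were already understood.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|l|}
\hline
Red graphs & $\nabla_r$ & Treewidth & Reference\\ \hline
bounded components & $\Theta(1)$ & $\Theta(1)$ & \cite{tww6,GW}\\
bounded bandwidth & $\Theta(r)$ & $\Theta(\sqrt n)$ & Theorems~\ref{thm:expansion} and~\ref{thm:separator}\\
cutwidth $c$ & $O(r^{c})$ & $O(n^{1-1/(c+1)})$ & Theorem~\ref{thm:others}\\
bounded treewidth and degree & $2^{\Theta(r)}$ & $\Theta(n/\log n)$ & \cite{DGJOR,BBD}, Theorem~\ref{thm:others}\\
bounded degree & $2^{\Theta(r)}$ & $\Theta(n)$ & \cite{DGJOR,tww2}\\ \hline
\end{tabular}
\caption{Worst-case expansion and treewidth of a weakly sparse class, according to the red graphs allowed in its contraction sequences.}
\label{tab:summary}
\end{table}

\section{Preliminaries}\label{sec:prelim}

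Graphs are finite and simple.
A graph is \emph{$K_{t,t}$-free} if it has no $K_{t,t}$ subgraph, and we always assume $t\ge2$.
Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, \emph{anti-complete} if none is, and \emph{homogeneous} in either case.
A set $Q$ is \emph{uniform toward} a disjoint set $Y$ if all the vertices of $Q$ have the same neighbors in $Y$.
The \emph{$\ell$-subdivision} of a graph replaces each edge by a path with $\ell$ internal vertices.

A set $S\subseteq V(G)$ is a \emph{balanced separator} if every component of $G-S$ has at most $\frac23|V(G)|$ vertices.
For every $S\subseteq V(G)$, the treewidth satisfies
\begin{equation}\label{eq:tw}
\tw(G)\le |S|+\max\{\tw(C) : C\text{ is a component of }G-S\},
\end{equation}
where an empty maximum is $0$.

\subsection{Contraction sequences and reduced parameters}

A \emph{contraction sequence} of an $n$-vertex graph $G$ is a sequence $\Pc_n,\dots,\Pc_1$ of partitions of $V(G)$, where $\Pc_n$ consists of singletons and $\Pc_i$ arises from $\Pc_{i+1}$ by merging two parts.
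The \emph{red graph} $R_i$ has vertex set $\Pc_i$, and two parts are adjacent in $R_i$, or \emph{red-adjacent}, if they are not homogeneous.
For a parameter $p$, the value $p^\downarrow(G)$ is the minimum of $\max_i p(R_i)$ over all contraction sequences of~$G$.

We use three immediate properties.
\begin{itemize}
\item The parts of all the partitions form a \emph{laminar} family: any two are disjoint or nested.
\item If two parts of $\Pc_{i+1}$ are red-adjacent, then the parts of $\Pc_i$ containing them are equal or red-adjacent.
\item Given a non-empty $U\subseteq V(G)$, intersect all parts with $U$, and discard empty parts and repeated partitions.
This \emph{restriction} is a contraction sequence of $G[U]$, and each of its red graphs is isomorphic to a subgraph of some $R_i$.
\end{itemize}

\subsection{Bandwidth, cutwidth, and growth}

A \emph{layout} of a graph $H$ is a bijection from $V(H)$ to $\{1,\dots,|V(H)|\}$.
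The \emph{bandwidth} $\bw(H)$ is the least positive integer $k$ such that, in some layout, the positions of adjacent vertices differ by at most $k$.
The \emph{cutwidth} is the least $c$ such that, in some layout, at most $c$ edges leave each prefix.

A graph has \emph{growth at most $g$} if, for every $r\ge 0$, each ball of radius $r$ has at most $g(r)$ vertices.
Graphs of bandwidth $k$ have growth at most $2kr+1$.
A tree of cutwidth at most $c$ and diameter at most $d$ has at most $(d+1)^c$ vertices; see~\cite[Section~4.2]{BCDGK} for a proof of this folklore fact.
Applied to a breadth-first search tree of a ball, it shows that graphs of cutwidth $c$ have growth at most $(2r+1)^c$.
These graphs also have maximum degree at most $2c$, and treewidth at most $c$, hence no $K_{c+2}$ minor.

\subsection{Expansion and strong coloring numbers}

A \emph{depth-$r$ minor} of $G$ is a graph whose vertices are pairwise disjoint connected subgraphs of $G$ of radius at most $r$, called \emph{branch sets}, and in which adjacent branch sets are joined by an edge of~$G$.
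We denote by $\nabla_r(G)$ the maximum of $|E(H)|/|V(H)|$ over the depth-$r$ minors $H$ of $G$.

Let $\prec$ be a linear order on $V(G)$.
A vertex $w\preceq v$ is \emph{strongly $r$-reachable} from $v$ if some path of length at most $r$ from $v$ to $w$ has all its internal vertices larger than $v$.
In particular $v$ reaches itself.
The \emph{strong coloring number} $\scol_r(G)$~\cite{KY} is the least $s$ such that, for some order, at most $s$ vertices are strongly $r$-reachable from each vertex.
The next lemma is standard (see~\cite{ER}), and we recall its proof.

\begin{lemma}\label{lem:scol}
Every depth-$r$ minor of $G$ has a vertex of degree less than $\scol_{4r+1}(G)$.
In particular, $\nabla_r(G)\le\scol_{4r+1}(G)$.
\end{lemma}
\begin{proof}
Fix an optimal order, and let $B$ be the branch set whose minimum vertex $v$ is largest.
For each branch set $B'$ adjacent to $B$, there is a path of length at most $4r+1$ inside $B\cup B'$ from $v$ to the minimum of $B'$.
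The first vertex of this path that is smaller than $v$ lies in $B'$, and is strongly $(4r+1)$-reachable from $v$.
Hence $B$ has degree less than $\scol_{4r+1}(G)$.
The bound on $\nabla_r$ follows by deleting $B$ and iterating.
\end{proof}

\subsection{Clique-width and clique-span}

A \emph{labeled graph} is a pair $(H,\lambda)$ with $\lambda\colon V(H)\to\Zz$.
Its \emph{span} is the maximum of $|\lambda(u)-\lambda(v)|$ over the edges $uv$ of $H$, or $0$ if there is no edge.
An \emph{expression} builds a labeled graph from single labeled vertices by three operations:
\begin{itemize}
\item the \emph{disjoint union} of two labeled graphs;
\item the \emph{join} of labels $a\ne b$, which adds all edges between $\lambda^{-1}(a)$ and $\lambda^{-1}(b)$;
\item the \emph{relabeling} by a map $f\colon\Zz\to\Zz$, which replaces $\lambda$ with $f\circ\lambda$.
\end{itemize}
The \emph{clique-width} of $G$ is the least number of labels in an expression that builds $G$.
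For \emph{linear clique-width}, one operand of each union must be a single vertex.
The \emph{clique-span} $\cs(G)$ is the least positive integer $k$ such that $G$ is built by an expression in which the value of every subexpression has span at most $k$.

For example, 2-dimensional grids have clique-span at most~5.
Add the rows one by one, and in column $j$ use label $3j+2$ for the new vertex, $3j+1$ for the previous one, and $3j$ for all the others.

\section{Expansion from the growth of red graphs}\label{sec:expansion}

In this section, we prove Theorem~\ref{thm:expansion}.
As in~\cite{DGJOR}, we order the vertices by the time at which their part becomes large.

\begin{lemma}\label{lem:growth}
Let $G$ be a $K_{t,t}$-free graph with a contraction sequence whose red graphs have growth at most $g$.
Then $\scol_r(G)\le(t-1)(g(r)+2)$ for every $r\ge 0$.
\end{lemma}
\begin{proof}
We may assume that $G$ has at least $t$ vertices.
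Call a part \emph{large} if it has at least $t$ vertices, and \emph{small} otherwise.
Since $G$ is $K_{t,t}$-free, at most $t-1$ vertices outside a large part are complete to it.
In particular, two large parts joined by an edge of $G$ are red-adjacent.

For a vertex $v$, let $i(v)$ be the largest index $i$ such that $v$ lies in a large part of $\Pc_i$.
Choose an order $\prec$ in which $i(u)<i(v)$ implies $u\prec v$.
Fix a vertex $v$, set $i:=i(v)$, and let $P\in\Pc_i$ contain~$v$.
Let $\mathcal B$ be the ball of radius $r$ around $P$ in $R_i$.
Every vertex $w$ that is strongly $r$-reachable from $v$ satisfies $i(w)\le i$.

If $i(w)=i$, then $w$ lies in one of the two parts of $\Pc_{i+1}$ that are merged at this step, and that part is small.
There are at most $2(t-1)$ such vertices.

Suppose now that $i(w)<i$, so the part $Q'\in\Pc_i$ containing $w$ is small.
Take a path witnessing that $w$ is strongly $r$-reachable from $v$.
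Each of its vertices $x\ne w$ satisfies $i(x)\ge i$, and thus lies in a large part of $\Pc_i$.
Consecutive large parts along the path are equal or red-adjacent.
So the vertex preceding $w$ lies in a large part $Q$ at distance at most $r-1$ from $P$ in $R_i$.
As an edge joins $Q$ and $Q'$, either these parts are red-adjacent and $Q'\in\mathcal B$, or $w$ is complete to $Q$.

Hence $w$ belongs to a small part of $\mathcal B$, or is complete to a large part of $\mathcal B$.
Each part of $\mathcal B$ accounts for at most $t-1$ such vertices, and $|\mathcal B|\le g(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Apply Lemma~\ref{lem:growth} with $g(r)=2kr+1$, and then Lemma~\ref{lem:scol}.
\end{proof}

With $g(r)=(2r+1)^c$, we likewise obtain the bound $\nabla_r(G)=O(r^c)$ of Theorem~\ref{thm:others}.

\section{Separators from the fragility of red graphs}\label{sec:separators}

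We prove the general cut lemma in Section~\ref{sec:cut}.
We apply it to reduced bandwidth in Section~\ref{sec:bw}, and to minor-free red graphs in Section~\ref{sec:minor}.

\subsection{Balanced cuts}\label{sec:cut}

Let $M$ be a positive integer and $\varepsilon>0$.
We say that a graph $H$ is \emph{$(M,\varepsilon)$-fragile} if, for every weight function $w\colon V(H)\to\mathbb R_{\ge0}$, there is a partition of $V(H)$ into \emph{clusters} such that
\begin{itemize}
\item each cluster has at most $M$ vertices, and
\item the vertices with a neighbor in another cluster have total weight at most $\varepsilon\, w(V(H))$.
\end{itemize}
This is a form of the fractional fragility of Dvo\v{r}\'ak~\cite{Dvorak}.
It passes to subgraphs, by giving weight $0$ to the deleted vertices.

We look at the first step at which a cluster becomes heavy, and at the step before.
Stopping times of this kind are also used in~\cite{BCDGK}, for parts and for fully red components.
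Here, the later clustering provides a large set made of few parts, and the earlier one trims this set to the right size.

\begin{lemma}\label{lem:cut}
Let $G$ be a graph on $n\ge2$ vertices with a contraction sequence whose red graphs are $(M,\varepsilon)$-fragile.
Then there are sets $X\subseteq A\subseteq V(G)$ such that
\begin{enumerate}
\item $n/3\le|A|\le 2n/3$ and $|X|\le2\varepsilon n$, and
\item $A\setminus X$ is the union of at most $M+1$ parts of the sequence, each uniform toward $V(G)\setminus A$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $n\le3$, let $A$ be a single vertex and $X:=\emptyset$.
So assume $n\ge4$.

For each $i$, give every part $P\in\Pc_i$ the weight $|P|$, and choose clusters of $R_i$ as in the definition of fragility.
As $R_n$ has no edge, we may take its clusters to be singletons.
An \emph{$i$-block} is the union of the parts in a cluster of $R_i$.
Let $X_i$ be the union of the parts of $\Pc_i$ that have a red neighbor in another cluster.
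Then $|X_i|\le\varepsilon n$, and
\begin{equation}\label{eq:block}
\text{each part of $\Pc_i$ disjoint from $X_i$ is uniform toward the complement of its $i$-block.}
\end{equation}

Let $i$ be the largest index such that some $i$-block $B$ has at least $n/3$ vertices.
It exists because $V(G)$ is a $1$-block, and $i<n$ because $n\ge4$.
Every $(i+1)$-block has fewer than $n/3$ vertices.
Add $(i+1)$-blocks one at a time until their union $D$ satisfies $|B\cap D|\ge n/3$.
At this point $|B\cap D|<2n/3$.
The sets
\[ A:=B\cap D \qquad\text{and}\qquad X:=A\cap(X_i\cup X_{i+1}) \]
satisfy the first condition.

Each of $B$, $D$, $X_i$, and $X_{i+1}$ is a union of parts of $\Pc_{i+1}$.
The block $B$ consists of at most $M$ parts of $\Pc_i$, hence of at most $M+1$ parts of $\Pc_{i+1}$.
So $A\setminus X$ is also a union of at most $M+1$ parts of $\Pc_{i+1}$.
Let $Q$ be one of them.
By~\eqref{eq:block} at step $i+1$, the set $Q$ is uniform toward $V(G)\setminus D$.
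The part of $\Pc_i$ containing $Q$ lies in $B$ and is disjoint from $X_i$, so by~\eqref{eq:block} at step $i$, the set $Q$ is uniform toward $V(G)\setminus B$.
These two sets cover $V(G)\setminus A$.
\end{proof}

\begin{corollary}\label{cor:sep}
If the graph $G$ of Lemma~\ref{lem:cut} is $K_{t,t}$-free, then it has a balanced separator of size at most $2\varepsilon n+(t-1)(M+1)$.
\end{corollary}
\begin{proof}
Each of the parts $Q$ forming $A\setminus X$ is complete to its set $N_Q$ of neighbors outside $A$.
So one of $Q$ and $N_Q$ has at most $t-1$ vertices.
Let $S$ be the union of $X$ and of one such set for each $Q$.
Every edge leaving $A$ has an endpoint in $S$.
Hence each component of $G-S$ lies in $A$ or in $V(G)\setminus A$, and both sets have at most $2n/3$ vertices.
\end{proof}

\subsection{Graphs of bounded reduced bandwidth}\label{sec:bw}

Graphs of small bandwidth are fragile by the usual shifting argument.

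\begin{lemma}\label{lem:shift}
For every positive integer $M$, graphs of bandwidth at most $k$ are $(M,2k/M)$-fragile.
\end{lemma}
\begin{proof}
Take an optimal layout and a uniformly random residue $a$ modulo $M$.
Cut the layout into clusters between positions $j$ and $j+1$, for every $j\equiv a \pmod M$.
The vertex at position $p$ can have a neighbor in another cluster only if one of the $2k$ integers $p-k,\dots,p+k-1$ is congruent to $a$.
This happens with probability at most $2k/M$.
So for each weight function, some choice of $a$ is suitable.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:separator}]
If $n=1$ or $t>kn$, then $V(G)$ is a small enough separator.
Otherwise $t\le\sqrt{ktn}$.
With $M:=\lceil2\sqrt{kn/t}\,\rceil$, Lemma~\ref{lem:shift} and Corollary~\ref{cor:sep} give a balanced separator of size at most
\[ \frac{4kn}{M}+(t-1)(M+1)\le 2\sqrt{ktn}+2\sqrt{ktn}+2t\le6\sqrt{ktn}. \]
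The hypotheses pass to induced subgraphs.
The treewidth bound thus follows from~\eqref{eq:tw} by induction on $n$, since $6+33\sqrt{2/3}<33$.
\end{proof}

For clique-width, the recursion needs more care.
In general, the numbers of neighborhood classes at the different levels multiply.
They only add up here, because all the classes come from one laminar family.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:lcw}]
Fix a contraction sequence witnessing $\rbw(G)\le k$, and let $\Lc$ be the family of all its parts.
Let $D\subseteq U\subseteq V(G)$.
We say that $\Fc\subseteq\Lc$ \emph{describes} $(U,D)$ if the following holds: whenever $u\in D$ and $v\in U$ belong to exactly the same members of $\Fc$, the vertex $v$ is in $D$, and $u,v$ have the same neighbors in $U\setminus D$.

\begin{claim}
Every non-empty $U\subseteq V(G)$ has an ordering such that, for each prefix $D$, some family of size at most $33\sqrt{k|U|}$ describes $(U,D)$.
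\end{claim}
\begin{clproof}
We use induction on $m:=|U|$.
For $m=1$, the empty family works.
For $m\ge2$, apply Lemmas~\ref{lem:shift} and~\ref{lem:cut} to the restriction of the sequence to $U$, with $M:=\lceil2\sqrt{km}\,\rceil$.
Split the resulting set $X$ into singletons.
Then $A$ is the union of at most $4km/M+M+1\le6\sqrt{km}$ sets of the form $P\cap U$ with $P\in\Lc$, each uniform toward $U\setminus A$.
The family $\Fc_0$ of these parts $P$ describes $(U,A)$.

Order $A$ and $U\setminus A$ by induction, and put $A$ first.
Let $D$ be a prefix.
If $D\subseteq A$, let $\Fc_1$ be the family describing $(A,D)$ given by induction.
Otherwise, let $\Fc_1$ be the one describing $(U\setminus A,D\setminus A)$.
In both cases,
\[ |\Fc_0\cup\Fc_1|\le 6\sqrt{km}+33\sqrt{2km/3}\le33\sqrt{km}. \]

Let $u\in D$ and $v\in U$ belong to the same members of $\Fc_0\cup\Fc_1$.
By the choice of $\Fc_0$, either both are outside $A$, or both are in $A$ and have the same neighbors in $U\setminus A$.
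If $D\subseteq A$, the latter holds, and $\Fc_1$ ensures that $v\in D$ and that $u,v$ also agree on $A\setminus D$.
Now assume $A\subsetneq D$.
If $u,v\in A$, we are done since $U\setminus D\subseteq U\setminus A$.
If $u,v\notin A$, we are done by the choice of $\Fc_1$.
\end{clproof}

Take the ordering given by the claim for $U=V(G)$.
In a laminar family $\Fc$, the members containing a vertex are determined by the smallest of them, if there is one.
Hence the vertices of each prefix $D$ have at most $33\sqrt{kn}+1$ distinct neighborhoods in $V(G)\setminus D$.

Build $G$ along this ordering, with one label for each of these neighborhoods.
The next vertex is complete or anti-complete to each label class.
So we can add it with one spare label, join it to its neighbors, and relabel according to the new prefix.
\end{proof}

Recall from~\cite{BCDGK} that the \emph{component max-leaf} of a graph is the largest number of leaves in a spanning tree of one of its components.

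\begin{corollary}\label{cor:classes}
Let $\mathcal C$ be a class of bounded reduced component max-leaf, a class of twin-width at most $2$, or a first-order transduction of a proper minor-closed class.
Then the $n$-vertex graphs of $\mathcal C$ have linear clique-width $O(\sqrt n)$.
If $\mathcal C$ is weakly sparse, then they have treewidth $O(\sqrt n)$, and $\mathcal C$ has linear expansion.
\end{corollary}
\begin{proof}
It suffices to check that $\mathcal C$ has bounded reduced bandwidth.
In a graph of component max-leaf $q$, every connected set has at most $q$ outside neighbors~\cite[Lemma~2.1]{BCDGK}.
So the breadth-first search layers of each component have size at most $q$, and the bandwidth is less than $2q$.
Graphs of maximum degree~2 have bandwidth at most~2.
Lastly, proper minor-closed classes have bounded reduced bandwidth~\cite{BKW}, and this property is preserved by first-order transductions~\cite[Section~5]{BCDGK}.
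\end{proof}

The bound for twin-width~2 is optimal, as unit interval graphs have twin-width at most~2~\cite{tww3} and can have clique-width $\Omega(\sqrt n)$~\cite{GR}.

\subsection{Red graphs excluding a minor}\label{sec:minor}

We replace Lemma~\ref{lem:shift} by the following low-diameter decomposition.

\begin{theorem}[Klein, Plotkin, and Rao~\cite{KPR}]\label{thm:KPR}
For every $h$, there is an integer $\gamma_h$ with the following property.
Let $H$ be a $K_h$-minor-free graph with non-negative edge weights of total $W$, and let $L$ be a positive integer.
Then there is a set $F$ of edges of weight at most $W/L$ such that any two vertices in the same component of $H-F$ are at distance at most $\gamma_hL$ in $H$.
\end{theorem}

\begin{lemma}\label{lem:minor}
Let $H$ be a $K_h$-minor-free graph with maximum degree at most $\Delta$ and growth at most~$g$.
Then $H$ is $(g(\gamma_hL),\Delta/L)$-fragile for every positive integer $L$.
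\end{lemma}
\begin{proof}
Given vertex weights $w$, give each edge $uv$ the weight $w(u)+w(v)$.
The total is at most $\Delta\, w(V(H))$.
Apply Theorem~\ref{thm:KPR}, and take the components of $H-F$ as clusters.
Each cluster lies in a ball of radius $\gamma_hL$, and the endpoints of the edges of $F$ weigh at most as much as $F$.
\end{proof}

\begin{proof}[Proof of the treewidth upper bounds in Theorem~\ref{thm:others}]
In both cases the red graphs exclude a minor and have bounded degree.
Let $g$ bound their growth.
By Lemma~\ref{lem:minor} and Corollary~\ref{cor:sep}, $G$ has a balanced separator of size $O(n/L+g(\gamma L))$ for every $L\ge 1$, where $\gamma$ is a constant.

In the first case, $g(r)=(2r+1)^c$, and $L:=\lceil n^{1/(c+1)}\rceil$ gives $O(n^{1-1/(c+1)})$.
In the second case, $g(r)=(\Delta+1)^r$.
For large $n$, the largest $L$ with $g(\gamma L)\le\sqrt n$ is $\Theta(\log n)$, which gives $O(n/\log n)$.
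The same bounds hold in induced subgraphs, and iterating~\eqref{eq:tw} only costs a constant factor.
\end{proof}

\section{Reduced parameters of subdivisions and 3-dimensional grids}\label{sec:examples}

We now prove Theorem~\ref{thm:examples} and the optimality statements of the introduction.
We use the fact that expanders have linear treewidth (see~\cite{GM}): there is an $\alpha>0$ such that, for every even $m\ge4$, some cubic graph $F_m$ on $m$ vertices has treewidth at least $\alpha m$.
For $\ell\ge1$, the $\ell$-subdivision of $F_m$ is $K_{2,2}$-free, has at most $3m\ell$ vertices, and has treewidth at least $\alpha m$.

\subsection{Routing a subdivision through a tree}

The next lemma is the argument of Berg\'e, Bonnet, and D\'epr\'es~\cite{BBD} for the twin-width of long subdivisions, with their binary tree replaced by an arbitrary one.

\begin{lemma}\label{lem:route}
Let $T$ be a tree with at least three nodes, and let $F$ be a graph whose vertices are leaves of $T$.
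Let $G$ be obtained from $F$ by replacing each edge $uv$ with a path at least as long as the $(u,v)$-path of $T$.
Then $G$ has a contraction sequence in which every red graph is, up to isolated vertices, a subgraph of $T$ with one pendant vertex added.
\end{lemma}
\begin{proof}
Define $\psi\colon V(G)\to V(T)$ as the identity on $V(F)$.
For each edge $uv$ of $F$, map the internal vertices of its path, in order, onto the internal nodes of the $(u,v)$-path of $T$, with repetitions if needed.
Adjacent vertices of $G$ have equal or adjacent images.

Process the subdivision vertices one path at a time, and in order along each path.
Merge each vertex with the previously processed vertices that have the same image, if any.
The vertices of $F$ and the unprocessed vertices remain singletons, so no red edge joins two of them.
At most one unprocessed subdivision vertex has a processed neighbor, namely the next vertex of the current path, and it has only one.
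Every other red edge corresponds to an edge of $T$.

At the end, the parts are the non-empty fibers of $\psi$.
Repeatedly delete a leaf of $T$ and merge its fiber into that of its neighbor.
During this phase, the red graphs are subgraphs of $T$.
\end{proof}

Adding a pendant vertex increases bandwidth and cutwidth by at most~1, as we can insert it next to its neighbor in a layout.

\begin{corollary}\label{cor:subdiv}
For $\ell\ge1$ and $m\ge2$, the $\ell$-subdivision of any $m$-vertex graph has reduced bandwidth at most $\lceil m/\ell\rceil+2$.
\end{corollary}
\begin{proof}
Let $T$ be a path on $\ell$ nodes to which $m$ leaves are attached, at most $\lceil m/\ell\rceil$ per node.
These leaves are pairwise at distance at most $\ell+1$.
Listing each node of the path followed by its leaves shows that $\bw(T)\le\lceil m/\ell\rceil+1$.
Now apply Lemma~\ref{lem:route}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
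The upper bounds for subdivisions are given by Corollary~\ref{cor:subdiv}.
In each lower bound, $k$ denotes the reduced bandwidth of the graph at hand.

The $\ell$-subdivision of $K_m$ is $K_{2,2}$-free, and has $K_m$ as a depth-$\lceil\ell/2\rceil$ minor.
By Lemma~\ref{lem:scol} and Theorem~\ref{thm:expansion}, $m\le 2k(2\ell+3)+3$.
For the $\ell$-subdivision of $F_m$, Theorem~\ref{thm:separator} gives $\alpha m\le33\sqrt{6km\ell}$.
As $k\ge1$, in both cases $k=\Omega(1+m/\ell)$.

Now let $G$ be the $N\times N\times N$ grid, which is $K_{3,3}$-free.
Connect each ordered pair of vertices by the path that corrects the three coordinates in turn.
Each vertex is on at most $3N^4$ of these $N^6$ paths, and a balanced separator meets at least a third of them.
So balanced separators have size at least $N^2/9$.
Theorem~\ref{thm:separator} yields $N^2/9\le6\sqrt{3kN^3}$, that is, $k=\Omega(N)$.

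For the upper bound, process the vertices by increasing height, and merge each one with the vertices below it on its vertical line.
On each line, only the processed segment and the vertex just above it can have red neighbors.
Listing the lines lexicographically thus gives bandwidth at most $2N+1$.
Once each line is a single part, repeatedly merge the last two parts of this list.
Every edge of $G$ then stays between parts at most $N$ positions apart.
\end{proof}

\subsection{Optimality of the bounds}

For $k\ge3$ and $r\ge1$, let $m:=2r(k-2)$.
The $2r$-subdivision of $K_m$ has reduced bandwidth at most $k$ by Corollary~\ref{cor:subdiv}, and satisfies $\nabla_r\ge(m-1)/2=\Omega(kr)$.
So Theorem~\ref{thm:expansion} is optimal in $k$ and $r$.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:separator} and~\ref{thm:lcw}]
Let $\ell\ge4$ be even, let $m:=(k-2)\ell$, and let $G_0$ be the $\ell$-subdivision of $F_m$.
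By Corollary~\ref{cor:subdiv}, $\rbw(G_0)\le k$.
The graph $G_0$ has $n_0\le3m\ell\le9m^2/k$ vertices, so $\tw(G_0)\ge\alpha\sqrt{kn_0}/3$.
Gurski and Wanke~\cite{GW} proved that $K_{t,t}$-free graphs of clique-width $q$ have treewidth less than $3q(t-1)$.
Hence $G_0$ has clique-width $\Omega(\sqrt{kn_0})$.

Let $s:=\max(1,\lfloor t/4\rfloor)$, so that $s\ge t/8$.
Form $G$ by replacing each vertex of $G_0$ with a clique of size $s$, and each edge with a complete bipartite graph.
Then $G$ is $K_{t,t}$-free, since either $G=G_0$ or $G$ has maximum degree $4s-1<t$.
Contracting the cliques first creates no red edge, so $\rbw(G)\le k$.

In a tree-decomposition of $G$, replace each bag by the set of vertices of $G_0$ whose whole clique it contains.
As every clique of $G$ lies in a bag, this is a tree-decomposition of $G_0$.
Thus $\tw(G)+1\ge s(\tw(G_0)+1)$.
With $n:=sn_0$, we get $\tw(G)\ge\alpha\sqrt{ksn}/3=\Omega(\sqrt{ktn})$.
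\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:others}]
Let $L\ge4$ be even, and let $T_0$ be a single node.
Build $T_j$ from a path on $L$ nodes, rooted at its first node, by joining each node to the root of its own copy of $T_{j-1}$.
The tree $T_j$ has $L^j$ leaves, pairwise at distance at most $2jL$.
Listing each node of the path followed by the layout of its copy shows, by induction, that $T_j$ has cutwidth at most $j+1$.

Set $j:=c-2$ and $m:=L^j$.
By Lemma~\ref{lem:route}, the $2jL$-subdivision of any $m$-vertex graph has reduced cutwidth at most $c$.
Starting from $K_m$, we get $\nabla_r=\Omega(r^{c-2})$ for $r=jL$.
Starting from $F_m$, we get $n=O(L^{c-1})$ vertices and treewidth $\Omega(L^{c-2})=\Omega(n^{1-1/(c-1)})$.

For the second item, apply Lemma~\ref{lem:route} to the complete binary tree with $m=2^L$ leaves and to the $2L$-subdivision of $F_m$.
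The red graphs are forests of maximum degree at most~4, the number of vertices is $n=\Theta(m\log m)$, and the treewidth is $\Omega(n/\log n)$.
\end{proof}

We finish by checking that Theorem~\ref{thm:separator} does not follow from linear expansion.
The same example shows that the converse of the statement asked for in~\cite{BKW} is false.

\begin{proposition}\label{prop:gap}
The $\lceil\sqrt m\,\rceil$-subdivisions of the graphs $F_m$ form a class with linear expansion, treewidth $\Omega(n^{2/3})$, and unbounded reduced bandwidth.
\end{proposition}
\begin{proof}
Let $\ell:=\lceil\sqrt m\,\rceil$.
The last two statements follow from $n\le 3m\ell$ and Theorem~\ref{thm:examples}.
Let $H$ be a depth-$r$ minor of the $\ell$-subdivision of $F_m$.
If $2r\le\ell$, each branch set has at most one vertex of degree~3, so $H$ has maximum degree at most~3.
In general, taking minors does not increase the dimension of the cycle space, so $|E(H)|\le|V(H)|+3m/2$.
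Together with $|E(H)|\le|V(H)|^2/2$, this gives $|E(H)|/|V(H)|\le1+\sqrt m$, which is at most $1+2r$ when $2r>\ell$.
\end{proof}

\section{A parameter tied to reduced bandwidth}\label{sec:span}

In this section, we prove the two inequalities of Theorem~\ref{thm:span}.
The first follows the translation from contraction sequences with bounded red components to bounded clique-width~\cite{tww6}, with positions in a layout used as labels.

\begin{lemma}\label{lem:toexpr}
Every graph $G$ satisfies $\cs(G)\le\rbw(G)+1$.
\end{lemma}
\begin{proof}
Fix a contraction sequence whose red graphs have bandwidth at most $k$.
For a component $C$ of $R_i$, let $G_C$ be the graph on the union of the parts of $C$, whose edges are the edges of $G$ inside a part or between two red-adjacent parts.
By decreasing induction on $i$, we build each $G_C$ with span at most $k+1$ throughout, so that its label classes are the parts of $C$.
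The case $i=n$ is trivial, and the case $i=1$ proves the lemma.

Let $P\in\Pc_i$ be the union of $P_1,P_2\in\Pc_{i+1}$.
Only the component $C$ of $R_i$ containing $P$ is new, and $V(G_C)$ is the union of the sets $V(G_{C'})$ over some components $C'$ of $R_{i+1}$.
Take a layout of $C$ of bandwidth at most $k$, and replace $P$ by $P_1,P_2$ in consecutive positions.
Call two parts of $\Pc_{i+1}$ in this list \emph{close} if they lie in equal or red-adjacent parts of $\Pc_i$.
The positions of close parts differ by at most $k+1$, and red-adjacent parts of $\Pc_{i+1}$ are close.

Relabel each $G_{C'}$ by these positions, and take the disjoint union.
The span is at most $k+1$.
Every missing edge of $G_C$ lies between two close parts that are homogeneous, hence complete to each other.
Join the labels of all such pairs.
Finally, relabel according to the layout of $C$.
\end{proof}

In the other direction, a single relabeling may merge many classes at once, and we have to perform these merges one at a time.
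For a partition $\Qc$ of $V(H)$, let $H/\Qc$ be the graph on $\Qc$ in which two parts are adjacent if an edge of $H$ joins them.

\begin{lemma}\label{lem:sweep}
Let $\lambda$ and $\mu=f\circ\lambda$ be two labelings of a graph $H$, both of span at most $k$, with $k\ge 1$.
Then one can go from the classes of $\lambda$ to the classes of $\mu$ by merging two parts at a time, so that every partition $\Qc$ along the way satisfies $\bw(H/\Qc)\le2k^2+3k$.
\end{lemma}
\begin{proof}
For $a\in\Zz$, let $\Qc_a$ consist of the non-empty sets among
\[ O_b:=\lambda^{-1}(b)\quad(b>a) \qquad\text{and}\qquad N_c:=\{v : \lambda(v)\le a,\ \mu(v)=c\}\quad(c\in\Zz). \]
This is the partition by $\lambda$ for small $a$, and the partition by $\mu$ for large $a$.
Passing from $\Qc_a$ to $\Qc_{a+1}$ takes at most one merge.

Fix $a$, and let $Z:=\{f(a-k+1),\dots,f(a)\}$.
Give $O_b$ the \emph{height} $b-a$, and give $N_c$ the height $\min_{z\in Z}|c-z|$.
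We claim that the heights of adjacent parts differ by at most $k$.
For two parts of the same kind, this follows from the span of $\lambda$ or of $\mu$.
If $u\in N_c$ is adjacent to a vertex of $O_b$, then $a-k<\lambda(u)\le a<b\le a+k$.
So $c\in Z$, the height of $N_c$ is $0$, and the height of $O_b$ is at most $k$.

As $|Z|\le k$, at most $2k+1$ parts have any given height.
Sorting the parts by height therefore gives bandwidth at most $(k+1)(2k+1)-1=2k^2+3k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
By Lemma~\ref{lem:toexpr}, it remains to bound $\rbw(G)$.
Take an expression witnessing $\cs(G)=k$, and append a constant relabeling to it.
Let $(H_e,\lambda_e)$ be the value of a subexpression $e$.
A \emph{front} is a set of subexpressions whose vertex sets partition $V(G)$.

Consider a front, and a partition of $V(G)$ in which every part lies in one label class of one member of the front.
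Each later join adds all or none of the edges between two given parts.
So two parts can be red-adjacent only if they are already joined by an edge of $H_e$, for some $e$ in the front.
Hence the red graph is a subgraph of the disjoint union of the quotients of these graphs $H_e$.
Note that the quotient of $H_e$ by the classes of $\lambda_e$ has bandwidth at most $k$.

Start with the front of single vertices, and repeatedly replace the operands of a subexpression $e$ by $e$ itself.
We maintain the partition into label classes as follows.
After a join, there is nothing to do.
After a relabeling, let $\lambda$ be the labeling of the operand.
After a union, let $\lambda$ consist of the labelings of the two operands, translated so that their ranges are disjoint.
In both cases, $\lambda$ has span at most $k$ on $H_e$, its classes are the current parts inside $V(H_e)$, and $\lambda_e$ is a function of $\lambda$.
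We apply Lemma~\ref{lem:sweep} with $\mu=\lambda_e$.

The last partition has a single part.
We thus obtain a contraction sequence of $G$ whose red graphs have bandwidth at most $2k^2+3k$.
\end{proof}

\section{Conclusion}

Weakly sparse classes of bounded reduced bandwidth have linear expansion and separators of size $O(\sqrt n)$, and neither bound can be improved.
For reduced cutwidth $c\ge3$, the degree of the expansion is between $c-2$ and $c$, and the treewidth exponent is between $1-1/(c-1)$ and $1-1/(c+1)$.
We leave the exact values open.
We also do not know whether the quadratic bound in Theorem~\ref{thm:span} can be made linear.

The proof of Theorem~\ref{thm:lcw} is constructive.
Given a contraction sequence and layouts of its red graphs, it produces an expression with $O(\sqrt{kn})$ labels in polynomial time.
Problems with single-exponential algorithms on such expressions, such as \textsc{Maximum Independent Set}, can then be solved in time $2^{O(\sqrt{kn})}$.
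For fixed $k$, can an expression with $O(\sqrt n)$ labels be found in polynomial time from the graph alone?

\end{document}
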